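\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\N{\mathcal{N}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\ind{{\bf 1}}
\def\wT{\widetilde{T}}

\title[Local times of stationary sums]{On the local time of stationary sums and of random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Local time; stationary sequence; Darling--Kac theorem; local limit theorem; infinite ergodic theory; random walk in random scenery}

\begin{document}

\begin{abstract}
Let $Z_n$ be the partial sums of a stationary integer-valued sequence. Suppose that $Z_{[nt]}/a_n$ converges in finite-dimensional distributions to a self-similar process $\Delta$ of index $H\in(0,1)$ which has a local time. We give necessary and sufficient conditions for the local time of $Z$ to converge to that of $\Delta$. In particular, if the \emph{expected} number of returns to zero has the right asymptotics, then the local time converges in distribution, as a process, at every level and jointly with $Z$. No Markov, mixing or conditional hypothesis is needed. We also prove a second order theorem: a functional central limit theorem for additive functionals, under the Maxwell--Woodroofe condition. We deduce both limit theorems for random walks in random scenery whose steps and scenery lie in the normal domains of attraction of stable laws with indices in $(1,2]$. For these we also show that the limit has a jointly continuous local time, and we find its optimal H\"older exponents. This answers questions left open by Castell, Guillotin-Plantard, P\`ene and Schapira, and by P\`ene.
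\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of the setting and of earlier work}
Let $T$ be a measure preserving transformation of a probability space $(\Omega,\F,\PP)$, and let $\zeta:\Omega\to\ZZ$ be measurable. The partial sums of the stationary sequence $(\zeta\circ T^k)_{k\ge0}$ and their \emph{local time} are
$$Z_n:=\sum_{k=0}^{n-1}\zeta\circ T^k,\qquad \N_n(z):=\#\{0\le k<n\ :\ Z_k=z\}.$$
Our standing assumption is the following.
\begin{itemize}
\item[(A)] There are a sequence $(a_n)$, regularly varying with index $H\in(0,1)$, and a process $\Delta$, such that the finite-dimensional distributions of $(Z_{[nt]}/a_n)_{t\ge0}$ converge to those of $\Delta$.
\end{itemize}
Then $\Delta$ is $H$-self-similar with stationary increments. It is thus continuous in probability, and we fix a measurable version. Set $b_n:=n/a_n$. The problem is to decide when $\N_n/b_n$ converges to the local time of $\Delta$.

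Results of this type go back to Darling and Kac \cite{DK} for Markov processes; see Borodin \cite{Bor81} for random walks. For dependent increments they have been proved under pointwise dual ergodicity \cite{Aar}, under a conditional local limit theorem \cite{DZ}, under a spectral gap \cite{BK,Bro}, and for linear processes \cite{Jeg}. These works use information on the law of the future given the past, or on joint laws at several times. The same is true of the second order results for observables of mean zero, which started with Dobrushin \cite{Dob}; see \cite{Tho,PT}.

Such information is hard to obtain for the \emph{random walk in random scenery}
\begin{equation}\label{rwrs}
Z_n:=\sum_{k=0}^{n-1}\xi_{S_k},\qquad S_k:=X_1+\dots+X_k,
\end{equation}
where $(X_k)$ and $(\xi_y)_{y\in\ZZ}$ are independent i.i.d.\ sequences of integers. Suppose that $n^{-1/\alpha}S_n$ and $n^{-1/\beta}(\xi_1+\dots+\xi_n)$ converge in law to nondegenerate stable laws, with $\alpha,\beta\in(1,2]$. Kesten and Spitzer \cite{KS} proved that $(n^{-H}Z_{[nt]})_t$ converges in law, locally uniformly, to the continuous process
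\begin{equation}\label{KS}
\Delta_t:=\int_\RR L_t(x)\,d\Xi_x,\qquad\text{with}\quad H:=1-\frac1\alpha+\frac1{\alpha\beta}\in\Big(\frac12,1\Big).
\end{equation}
Here $L$ is the local time of an $\alpha$-stable L\'evy process $B$, and $\Xi$ is an independent two-sided $\beta$-stable L\'evy process. The one-time local limit theorem for $Z$ is due to Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS1}.

In \cite{CGPS2} the same authors studied the local time when $X_1$ has moments of all orders and $\xi_0$ has finite variance. They proved a local limit theorem at several times and the convergence of the moments of $n^{-1/4}\N_n(0)$. They also showed that $\Delta$ has a continuous local time, H\"older of any order below $1/4$ in time and below $1/6$ in space. They left open the convergence in distribution, the cases $\alpha<2$ and $\beta<2$, and the optimality of the two exponents. (For $\beta=2$ and $\alpha<2$, the level sets of $\Delta$ had been studied in \cite{Xiao,Kho}.)

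P\`ene \cite{Pene} obtained the convergence in distribution, under the hypotheses of \cite{CGPS2}, by bounding the moments well enough to apply Carleman's criterion. For $f$ with zero sum she also proved that the moments of $n^{-1/8}\sum_{k<n}f(Z_k)$ converge. She pointed out that her bounds do not give convergence in distribution in that case. More recently, Guillotin-Plantard, P\`ene and Watbled \cite{GPW} proved convergence of local times, as elements of $L^\beta(dx)$, for processes with stationary increments which satisfy a local limit theorem at two times.

\subsection{Statement of the results}
\subsubsection{Local time of stationary sums}
We say that $\Delta$ \emph{has a local time} if its occupation measure on $[0,t]$ is a.s.\ absolutely continuous, for every $t$. No regularity of the density is assumed. Put $K_\eps(x):=\eps^{-1}(1-|x|/\eps)_+$. We will see in Section \ref{secconstr} that for \emph{every} $x\in\RR$ the limit
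\begin{equation}\label{defL}
\L_t(x):=\lim_{\eps\to0}\int_0^tK_\eps(\Delta_s-x)\,ds
\end{equation}
then exists in probability, locally uniformly in $t$, and that $\L_1(0)>0$ a.s.

In the joint convergences below, denoted by $\Longrightarrow$, the coordinate $Z_{[nt]}/a_n$ converges in finite-dimensional distributions and the other coordinates converge in the Skorokhod space. Let $U$ be uniform on $[0,1]$ and independent of everything else, and set
$$\Lambda_n:=\N_{[nU]}(0)/b_n,\qquad \Lambda:=\L_U(0).$$
Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(A)} and that $\Delta$ has a local time. Then
\begin{equation}\label{lower}
\liminf_{n\to\infty}\PP(\Lambda_n>u)\ \ge\ \PP(\Lambda>u)\qquad\text{for all }u\ge0.
\end{equation}
Moreover the following statements are equivalent.
\begin{itemize}
\item[(i)] $\N_n(0)/b_n$ converges in distribution to $\L_1(0)$.
\item[(ii)] For some continuous strictly increasing function $\phi:\RR_+\to\RR_+$,
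$$\limsup_{n\to\infty}\EE[\phi(\Lambda_n)]\le\EE[\phi(\Lambda)]<\infty.$$
\item[(iii)] $\displaystyle\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \max_{|h|\le\eps a_n}\ \frac1n\,\EE\sum_{z\in\ZZ}|\N_n(z+h)-\N_n(z)|=0$.
\item[(iv)] For all $k\ge1$ and all integers $z_n^1,\dots,z_n^k$ such that $z_n^i/a_n\to x_i\in\RR$,
$$\left(\frac{Z_{[nt]}}{a_n},\frac{\N_{[nt]}(z_n^1)}{b_n},\dots,\frac{\N_{[nt]}(z_n^k)}{b_n}\right)_{t\ge0}\ \Longrightarrow\ \big(\Delta_t,\L_t(x_1),\dots,\L_t(x_k)\big)_{t\ge0}.$$
\end{itemize}
\end{thm}

So the local time of $\Delta$ is the smallest possible limit, and a single expectation detects whether it is attained. Some condition is needed, as one sees by replacing $\zeta$ by $2\zeta$. Taking $\phi(u)=u$ gives a criterion that involves only the one-dimensional marginals of $Z$.

\begin{coro}\label{corLLT}
Assume {\rm(A)} and that $\Delta_1$ has a bounded continuous density $p$. Then $\Delta$ has a local time and $\EE[\L_1(0)]=p(0)/(1-H)$.
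\begin{itemize}
\item[(a)] Statements {\rm(i)--(iv)} of Theorem \ref{main} hold as soon as
\begin{equation}\label{LLT}
\sum_{k<n}\PP(Z_k=0)\ \sim\ \frac{p(0)}{1-H}\,b_n .
\end{equation}
\item[(b)] Let $\zeta$ be real-valued instead, and suppose that $b_n^{-1}\sum_{k<n}\EE[f(Z_k)]\to\frac{p(0)}{1-H}\int f$ for all continuous $f$ with compact support. Then, for all such $f$,
$$\Big(Z_{[nt]}/a_n,\ b_n^{-1}\sum_{k<[nt]}f(Z_k)\Big)_{t\ge0}\ \Longrightarrow\ \Big(\Delta_t,\ \L_t(0)\int f\Big)_{t\ge0}.$$
\end{itemize}
\end{coro}

Condition \eqref{LLT} is an averaged form of $\PP(Z_n=0)\sim p(0)/a_n$. Thus, under (A), the local limit theorem at one time and one point already contains the invariance principle for the local time. Higher moments of $\N_n(0)$ play no role.

Here is the idea of the proof. By stationarity, the starting point of the path looks like the position at a uniformly chosen time. This is the Palm description of local times due to Geman and Horowitz \cite{GH73,GH80}, and we use it twice. First, it identifies $\EE[\phi(\Lambda_n)]$ with the expectation of a convex functional of the whole profile $\N_n(\cdot)$. Weak convergence of the profile gives \eqref{lower}, and equality forces strong convergence, by the classical strict convexity argument. Second, it transfers this information about most levels to any prescribed level. Condition (iii) is an $L^1$ analogue of the one used by Dombry and Guillotin-Plantard \cite{DG} for convergence of the profile in $L^p(dx)$.

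\medskip
The same idea gives the second order. Let $\mu$ be the product of $\PP$ and the counting measure on $\ZZ$. It is preserved by
$$\wT(\omega,z):=(T\omega,z+\zeta(\omega)).$$
Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\Sigma_nF:=\sum_{k<n}F\circ\wT^k$. Thus $\Sigma_nF(\cdot,0)=\sum_{k<n}F(T^k\cdot,Z_k)$. Let $\F_0\subset\F$ be a $\sigma$-field such that $\F_k:=T^{-k}\F_0$ increases with $k$ and $\zeta$ is $\F_1$-measurable. Measurability and conditional expectations of functions on $\Omega\times\ZZ$ are understood for each fixed $z$.

\begin{thm}\label{CLT}
Assume that the equivalent statements of Theorem \ref{main} hold, that $\EE[\N_n(0)]=O(b_n)$, and that $\wT$ is ergodic. Let $F\in L^2(\mu)$ be real and $\F_0$-measurable, with
\begin{equation}\label{MW}
\sum_{j\ge0}2^{-j/2}\,\big\|\EE[\Sigma_{2^j}F\mid\F_0]\big\|<\infty .
\end{equation}
Then $\sigma_F^2:=\lim_n\|\Sigma_nF\|^2/n$ exists, and
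$$\left(\frac{Z_{[nt]}}{a_n},\ \frac{\N_{[nt]}(0)}{b_n},\ \frac{\Sigma_{[nt]}F(\cdot,0)}{\sqrt{b_n}}\right)_{t\ge0}\ \Longrightarrow\ \big(\Delta_t,\ \L_t(0),\ \sigma_FW_{\L_t(0)}\big)_{t\ge0},$$
where $W$ is a standard Brownian motion independent of $\Delta$.
\end{thm}

Condition \eqref{MW} is the condition of Maxwell and Woodroofe \cite{MW}, written for the infinite measure $\mu$. When $F(\omega,z)=f(z)$ it involves the law of $Z$ at only one time, given the past.

\subsubsection{Random walk in random scenery}
Let now $Z$ be given by \eqref{rwrs}, under the hypotheses stated before \eqref{KS}. We assume that the supports of $X_1$ and of $\xi_0$ both generate $\ZZ$. Let $d$ be the largest integer such that $\xi_0$ a.s.\ belongs to a single class $\kappa+d\ZZ$. Then $\kappa$ and $d$ are coprime. Set
$$\gamma_*:=\frac{1-H}{2H}\in\Big(0,\frac12\Big).$$

\begin{thm}\label{thmRWRS}
Let $\alpha,\beta\in(1,2]$.
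\begin{itemize}
\item[(i)] The process \eqref{KS} has a jointly continuous local time $\L$. It is locally H\"older continuous of any order below $1-H$ in $t$, and of any order below $\gamma_*$ in $x$.
\item[(ii)] Both exponents are optimal. If $\gamma>1-H$, then a.s.\ $\limsup_{t\to0}t^{-\gamma}\L_t(0)=\infty$. If $\gamma>\gamma_*$, then a.s.\ there are arbitrarily small $t$ for which $x\mapsto\L_t(x)$ is not $\gamma$-H\"older.
\item[(iii)] Jointly with $(n^{-H}Z_{[nt]})_t$, the field $n^{H-1}\N_{[nt]}([n^Hx])$ converges in law to $\L_t(x)$, locally uniformly in $(t,x)$. All its moments converge.
\item[(iv)] Let $f:\ZZ\to\RR$ be nonzero, with $\sum_zf(z)=0$ and $\sum_z|z|^\gamma|f(z)|<\infty$ for some $\gamma>\gamma_*$. Then the conclusion of Theorem \ref{CLT} holds for $F(\omega,z)=f(z)$. In particular
$$\Big(n^{-(1-H)/2}\sum_{k<[nt]}f(Z_k)\Big)_{t\ge0}\ \Longrightarrow\ \big(\sigma_fW_{\L_t(0)}\big)_{t\ge0}.$$
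Moreover $\sigma_f>0$.
\end{itemize}
\end{thm}

For $\alpha=\beta=2$, part (ii) confirms the values $1/4$ and $1/6$ conjectured in \cite{CGPS2}. Parts (iii) and (iv) then need only finite variances, and (iv) gives the convergence in distribution left open in \cite{Pene}. The model enters through one estimate, which replaces the analysis of Gram determinants in \cite{CGPS2,Pene}. Set
$$\chi_m(\theta):=\EE\big[e^{i\theta Z_m}\ \big|\ \xi,S_m\big].$$

\begin{prop}\label{smooth}
There are $c,C>0$ such that, for all $m\ge0$ and $|\theta|\le\pi/d$,
$$\EE\big[|\chi_m(\theta)|^2\big]\le C\exp\big(-c\,(m|\theta|^{1/H})^{1/3}\big).$$
\end{prop}

The proof exchanges consecutive pieces of the path whose length is adapted to $\theta$. It is related to the surgery on ``peaks'' in \cite{CGPS1}, which uses pieces of bounded length. Finally, Corollary \ref{corLLT} turns the known local limit theorems in the other regimes into theorems on local times.

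\begin{coro}\label{other}
Keep the hypotheses on the scenery, with $\beta\in(1,2]$. Let $S$ be one of the following:
\begin{itemize}
\item[(a)] a walk on $\ZZ$ in the normal domain of attraction of a strictly stable law of index $\alpha<1$;
\item[(b)] a walk on $\ZZ$ such that $S_n/n$ converges to a symmetric Cauchy law;
\item[(c)] a centered walk on $\ZZ^2$ with finite invertible covariance, the scenery being indexed by $\ZZ^2$.
\end{itemize}
Then {\rm(i)--(iv)} of Theorem \ref{main} hold, and $\Delta$ is a $\beta$-stable L\'evy process. Here $a_n=n^{1/\beta}$ in case {\rm(a)}, and $a_n=n^{1/\beta}(\log n)^{1-1/\beta}$ in the other two cases.
\end{coro}

Sections \ref{secmain}, \ref{seccor} and \ref{secCLT} contain the proofs of Theorem \ref{main}, Corollary \ref{corLLT} and Theorem \ref{CLT}. Proposition \ref{smooth} is proved in Section \ref{secsmooth}, and Theorem \ref{thmRWRS} and Corollary \ref{other} in Section \ref{secRWRS}. The constants $c$ and $C$ may change from line to line.

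\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{From most levels to a prescribed level.}
Let $G$ be either $\RR$, with $\m$ the Lebesgue measure, or $h\ZZ$, with $\m$ equal to $h$ times the counting measure. Let $Y$ be a measurable $G$-valued process with stationary increments and $Y_0=0$. Assume that its occupation measure on every bounded interval $I$ has a density $\lambda_I$ with respect to $\m$, and write $\lambda_t:=\lambda_{[0,t]}$. A \emph{kernel} is a bounded probability density on $(G,\m)$. For a kernel $K$, and for $\delta>0$ and $u\ge0$, set
$$\lambda^K_I(x):=\int_IK(Y_s-x)\,ds=\int K(y)\lambda_I(x+y)\,\m(dy),\qquad \rho_\delta(u):=\frac1\delta\,\EE\int(\lambda_\delta-u)_+\,d\m .$$

\begin{lem}\label{key}
Let $K,K'$ be kernels, let $1/\delta$ be a positive integer, and let $M,\eta>0$. For every $x\in G$,
$$\PP\Big(\sup_{t\le1}|\lambda^K_t(x)-\lambda^{K'}_t(x)|>5\eta\Big)\le\rho_1(M)+\frac M\eta\left(\frac2\delta\,\EE\|\lambda^K_\delta-\lambda^{K'}_\delta\|_{L^1(\m)}+4\rho_\delta(\eta)\right).$$
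\end{lem}

\begin{proof}
Cut $[0,2]$ into $2/\delta$ intervals $I$ of length $\delta$. Let $A$ be the random set of levels $y$ such that
$$\sum_I|\lambda_I^K(y)-\lambda_I^{K'}(y)|>\eta\qquad\text{or}\qquad\max_I\,\max\big(\lambda_I^K(y),\lambda_I^{K'}(y)\big)>2\eta.$$
By Jensen's inequality,
$$\eta\,\m\{\lambda_I^K>2\eta\}\le\int(\lambda_I^K-\eta)_+\,d\m\le\int(\lambda_I-\eta)_+\,d\m,$$
and likewise for $K'$. Stationarity of the increments then gives
$$\eta\,\EE[\m(A)]\le\frac2\delta\,\EE\|\lambda^K_\delta-\lambda^{K'}_\delta\|_{L^1(\m)}+4\rho_\delta(\eta).$$
For $s,t\in[0,1]$, the interval $[s,s+t]$ consists of some whole intervals $I$ and at most two parts of such intervals. Hence $|\lambda^K_{[s,s+t]}(y)-\lambda^{K'}_{[s,s+t]}(y)|\le5\eta$ for all $y\notin A$.

For fixed $s$, the process $(\lambda^K_{[s,s+t]}(Y_s+x),\lambda^{K'}_{[s,s+t]}(Y_s+x))_t$ has the same law as $(\lambda^K_t(x),\lambda^{K'}_t(x))_t$. So the probability in the statement is at most $\PP(Y_s+x\in A)$. Averaging over $s\in[0,1]$, it is at most
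$$\EE\int\lambda_1(y)\,\ind_A(y+x)\,\m(dy)\le\rho_1(M)+M\,\EE[\m(A)].\qedhere$$
\end{proof}

\subsection{Construction of $\L$.}\label{secconstr}
Take $Y=\Delta$. As $\eps\to0$, $\lambda_\delta^{K_\eps}$ tends to $\lambda_\delta$ in $L^1(\PP\otimes dx)$. Moreover $\rho_1(M)\to0$ as $M\to\infty$. By self-similarity, $\rho_\delta(\eta)=\rho_1(\eta\delta^{H-1})$, which tends to $0$ with $\delta$. In Lemma \ref{key}, choose first $M$ large, then $\delta$ small, then the widths of the two kernels small. This shows that $(\lambda_t^{K_\eps}(x))_{t\le1}$ is Cauchy in probability for the uniform norm, uniformly in $x$. By scaling the same holds on every bounded time interval. This proves \eqref{defL}, and $\L_t(0)$ has the law of $t^{1-H}\L_1(0)$.

Choose $\eps_j\to0$ so fast that, for each $x$, the convergence along $(\eps_j)$ is a.s.\ locally uniform in $t$. We take $\L_t(x):=\limsup_j\lambda_t^{K_{\eps_j}}(x)$, which is jointly measurable. By Fubini's theorem, a.s., the convergence is locally uniform in $t$ for almost every $x$. For these $x$ the map $t\mapsto\L_t(x)$ is continuous, and $\L_t$ is a version of $\lambda_t$ for every $t$. By a monotone class argument,
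$$\int_0^1g(s,\Delta_s)\,ds=\int_\RR dx\int_0^1g(s,x)\,d_s\L_s(x)\qquad\text{for all Borel }g\ge0.$$

Let $\phi\ge0$ be Borel and locally bounded, and let $\Phi(v):=\int_0^v\phi$. The choice $g(s,x)=\phi(\L_1(x)-\L_s(x))$ gives
$$\int_\RR\Phi(\L_1(x))\,dx=\int_0^1\phi\big(\L_1(\Delta_s)-\L_s(\Delta_s)\big)\,ds .$$
The path spends zero time in any Lebesgue null set. So, for almost every $s$, the argument of $\phi$ on the right is a.s.\ equal to $\lim_j\int_s^1K_{\eps_j}(\Delta_u-\Delta_s)\,du$, which has the law of $\L_{1-s}(0)$. Therefore
\begin{equation}\label{palm}
\EE\int_\RR\Phi(\L_1(x))\,dx=\EE[\phi(\Lambda)].
\end{equation}
In particular $\PP(\Lambda>u)=\EE\int(\L_1-u)_+\,dx$. This is a continuous function of $u\ge0$, equal to $1$ at $u=0$. It follows that $\L_1(0)>0$ a.s.

\subsection{Proof of the lower bound \eqref{lower}.}
Let $V$ be a further independent uniform variable on $[0,1)$, and set
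$$Y^n_t:=Z_{[nt+V]}/a_n .$$
This process has stationary increments and takes values in $G=a_n^{-1}\ZZ$. Its finite-dimensional distributions converge to those of $\Delta$. We write $\lambda^n_t$ and $\rho^n_\delta$ for the associated quantities. Since $\lambda^n_t(z/a_n)=b_n^{-1}\int_V^{V+nt}\ind_{\{Z_{[u]}=z\}}\,du$, we have
\begin{equation}\label{compare}
\sum_z\big|b_n\lambda^n_t(z/a_n)-\N_{[nt]}(z)\big|\le3 .
\end{equation}
The chain rule gives $\int\Phi(\lambda^n_\delta)\,d\m=\int_0^\delta\phi(\lambda^n_{[s,\delta]}(Y_s^n))\,ds$. Hence
\begin{equation}\label{palmn}
\EE\int\Phi(\lambda^n_1)\,d\m=\EE[\phi(\lambda^n_U(0))]\qquad\text{and}\qquad\rho_\delta^n(u)=\PP(\lambda^n_{\delta U}(0)>u).
\end{equation}

For bounded Lipschitz functions $g_i$, the integrals $\int_0^{t_i}g_i(Y^n_s)\,ds$ converge in law to their analogues for $\Delta$, jointly and together with the finite-dimensional distributions of $Y^n$. Indeed they are bounded, and their mixed moments against bounded continuous functions of finitely many values of $Y^n$ converge, by dominated convergence.

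Let $v_n(x):=\lambda^n_1([a_nx]/a_n)$, which is a probability density on $\RR$. By the preceding remark, the random measure $v_n(x)\,dx$ converges in law, for the weak topology, to $\L_1(x)\,dx$. Let $\pi_\eps$ be the operator which averages over each cell $[i\eps,(i+1)\eps)$. The limit measure has no atoms, so Scheff\'e's lemma gives
\begin{equation}\label{cells}
\pi_\eps v_n\to\pi_\eps\L_1\quad\text{in law in }L^1(\RR),\text{ for each }\eps>0.
\end{equation}
Also $\pi_\eps\L_1\to\L_1$ in $L^1(\RR)$ as $\eps\to0$. By \eqref{palmn} and Jensen's inequality,
$$\PP(\lambda^n_U(0)>u)=\EE\int(v_n-u)_+\,dx\ \ge\ \EE\int(\pi_\eps v_n-u)_+\,dx .$$
As $n\to\infty$ and then $\eps\to0$, the right side tends to $\PP(\Lambda>u)$. This limit is continuous in $u$, and $|\lambda^n_U(0)-\Lambda_n|\le3/b_n$. So \eqref{lower} follows.

\subsection{Proof that {\rm(ii)} implies {\rm(iii)}.}
We first show that $\Lambda_n$ converges in law to $\Lambda$. If not, then by \eqref{lower} there are $u_0>0$ and $c>0$ such that $\PP(\Lambda_n>u_0)\ge\PP(\Lambda>u_0)+2c$ along a subsequence. By monotonicity and continuity, $\PP(\Lambda_n>u)\ge\PP(\Lambda>u)+c$ for all $u$ in some interval $[u_1,u_0]$ with $u_1<u_0$. Now
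$$\EE[\phi(\Lambda_n)]=\phi(0)+\int_0^\infty\PP(\Lambda_n>u)\,d\phi(u).$$
Use \eqref{lower} and Fatou's lemma outside $[u_1,u_0]$. Along the subsequence, the lower limit of $\EE[\phi(\Lambda_n)]$ is then at least $\EE[\phi(\Lambda)]+c(\phi(u_0)-\phi(u_1))$. This contradicts (ii).

Now take $\Phi(v):=v-1+e^{-v}$, whose derivative is bounded and continuous. By \eqref{palm} and \eqref{palmn}, $\EE\int\Phi(v_n)\to\EE\int\Phi(\L_1)$. Write $w_n:=\pi_\eps v_n$. The map $g\mapsto\int\Phi(g)$ is Lipschitz on nonnegative functions in $L^1$. So \eqref{cells} shows that
$$\Gamma(n,\eps):=\EE\int\big(\Phi(v_n)-\Phi(w_n)\big)\,dx\qquad\text{satisfies}\qquad\lim_{\eps\to0}\lim_{n\to\infty}\Gamma(n,\eps)=0.$$
We have $\int\Phi'(w_n)(v_n-w_n)\,dx=0$, because $w_n$ is constant on cells. Also, for $v,w\ge0$,
$$\Phi(v)-\Phi(w)-\Phi'(w)(v-w)\ge\tfrac12e^{-w}(w-v)_+^2 .$$
Thus $\EE\int e^{-w_n}(w_n-v_n)_+^2\,dx\le2\Gamma(n,\eps)$. Apply the Cauchy--Schwarz inequality on the set $\{|x|\le M,\ w_n(x)\le M\}$, and bound $(w_n-v_n)_+$ by $w_n$ elsewhere. This gives
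$$\tfrac12\,\EE\|v_n-w_n\|_1=\EE\int(w_n-v_n)_+\,dx\le\big(4Me^M\Gamma(n,\eps)\big)^{1/2}+\EE[\Psi_M(w_n)],$$
where $\Psi_M(w):=\int_{|x|>M}w\,dx+2\int(w-M/2)_+\,dx$. As $n\to\infty$ and then $\eps\to0$, the right side tends to $\EE[\Psi_M(\L_1)]$, which tends to $0$ as $M\to\infty$. Hence
$$\lim_{\eps\to0}\limsup_{n\to\infty}\EE\|v_n-\pi_\eps v_n\|_1=0 .$$
Finally, for $|y|\le\eps$,
$$\|v_n(\cdot+y)-v_n\|_1\le2\|v_n-\pi_\eps v_n\|_1+2|y|/\eps .$$
Together with \eqref{compare}, this proves (iii).

\subsection{End of the proof.}
Assume (iii). We apply Lemma \ref{key} to $Y^n$, with $K':=a_n\ind_{\{0\}}$, so that $\lambda^{n,K'}=\lambda^n$. For $K$ we take the restriction of $K_\eps$ to $a_n^{-1}\ZZ$, divided by its mass. This mass tends to $1$ as $n\to\infty$. By \eqref{compare}, by (iii) at time $[n\delta]$, and by regular variation,
\begin{equation}\label{e1}
\lim_{\eps\to0}\limsup_{n\to\infty}\EE\|\lambda^{n,K}_\delta-\lambda^n_\delta\|_{L^1(\m)}=0\qquad\text{for each }\delta>0.
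\end{equation}
For large $n$ we have $\lambda_1^{n,K}\le2/\eps$, and so $\rho_1^n(2/\eps)\le\EE\|\lambda^{n,K}_1-\lambda^n_1\|_{L^1(\m)}$. Hence
\begin{equation}\label{e2}
\lim_{M\to\infty}\limsup_{n\to\infty}\rho_1^n(M)=0 .
\end{equation}
By \eqref{palmn}, $\rho_1^n(M)\ge\frac12\PP(\lambda^n_{1/2}(0)>M)$. So the sequence $(\N_n(0)/b_n)$ is tight. Again by \eqref{palmn}, $\rho^n_\delta(\eta)\le\PP(\N_{[n\delta]}(0)+3>\eta b_n)$. Since $b_{[n\delta]}/b_n\to\delta^{1-H}$, we obtain
\begin{equation}\label{e3}
\lim_{\delta\to0}\limsup_{n\to\infty}\rho^n_\delta(\eta)=0\qquad\text{for each }\eta>0 .
\end{equation}
Insert \eqref{e2}, \eqref{e3} and \eqref{e1} in Lemma \ref{key}, choosing $M$, $\delta$ and $\eps$ in this order. For all $\eta>0$ we get
$$\lim_{\eps\to0}\limsup_{n\to\infty}\ \sup_{z\in\ZZ}\ \PP\left(\sup_{t\le1}\Big|\frac{\N_{[nt]}(z)}{b_n}-\int_0^tK_\eps\Big(Y^n_s-\frac z{a_n}\Big)ds\Big|>\eta\right)=0 .$$
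For fixed $\eps$, the integrals with $z=z_n^i$ are uniformly Lipschitz in $t$. They therefore converge in law as processes, jointly with $Y^n$, to $\int_0^tK_\eps(\Delta_s-x_i)\,ds$. In view of \eqref{defL} and \cite[Theorem 3.2]{Bil}, this gives (iv) on the time interval $[0,1]$. Longer intervals are obtained by replacing $n$ by a multiple of $n$ and using self-similarity.

Clearly (iv) implies (i). If (i) holds, then $\N_{[nt]}(0)/b_n$ converges in law to $t^{1-H}\L_1(0)$, that is to $\L_t(0)$, for each $t$. So $\Lambda_n$ converges in law to $\Lambda$, and (ii) holds for any bounded continuous strictly increasing $\phi$. \hfill$\square$

\section{Proof of Corollary \ref{corLLT}}\label{seccor}
The existence of the local time is a classical computation; see \cite{Ber,GH80}. With $\L^\eps_1(x):=\int_0^1K_\eps(\Delta_s-x)\,ds$, dominated convergence gives
$$\EE\|\L_1^\eps\|_2^2=2\int_0^1(1-s)\,\EE[K_\eps*K_\eps(\Delta_s)]\,ds\ \longrightarrow\ 2p(0)\int_0^1(1-s)s^{-H}ds=\frac{2p(0)}{(1-H)(2-H)}.$$
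By Fatou's lemma, the occupation measure on $[0,1]$ a.s.\ has a density in $L^2$. Since $\|\L_1^\eps\|_2\le\|\L_1\|_2$, the above limit equals $\EE\|\L_1\|_2^2$. By \eqref{palm} with $\phi(u)=2u$, it also equals $2\EE[\Lambda]=2\EE[\L_1(0)]/(2-H)$. Thus $\EE[\L_1(0)]=p(0)/(1-H)$.

Under \eqref{LLT}, $\EE[\N_{[nt]}(0)]/b_n\to t^{1-H}\EE[\L_1(0)]$, boundedly for $t\in[0,1]$. Hence $\EE[\Lambda_n]\to\EE[\Lambda]$. This is (ii) with $\phi(u)=u$, and (a) follows.

For (b), fix $h\in(0,1]$ and set $Z^h_k:=[V+Z_k/h]$. These are the partial sums of a stationary integer-valued sequence, over the transformation $(\omega,v)\mapsto(T\omega,v+\zeta(\omega)/h\bmod1)$. They satisfy (A) with normalization $a_n/h$ and the same limit. Since $\PP(Z_k^h=0)=\EE[(1-|Z_k|/h)_+]$, they also satisfy \eqref{LLT}. By (a), their local times $\N^h_{[nt]}(z)/b_n$ converge to $h\L_t(0)$, jointly for any finite set of integers $z$.

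Let $f$ be supported in $[-A,A]$, with modulus of continuity $w_f$. As $|Z_k-hZ^h_k|\le h$,
$$\Big|\sum_{k<m}f(Z_k)-\sum_zf(hz)\N^h_m(z)\Big|\le w_f(h)\sum_{|hz|\le A+1}\N_m^h(z).$$
Take $m=[nt]$ and divide by $b_n$. The second sum on the left converges to $h\sum_zf(hz)\L_t(0)$. The right side converges to a limit bounded by $(2A+3)w_f(h)\L_t(0)$. Letting $h\to0$ proves (b). \hfill$\square$

\section{Proof of Theorem \ref{CLT}}\label{secCLT}
Since $\L_1(0)>0$ a.s., Theorem \ref{main} shows that $\N_n(0)\to\infty$ a.s. Hence $\wT$ is conservative. Set $\Sigma^*_nF:=\max_{k\le n}|\Sigma_kF|$. We call $D\in L^2(\mu)$ a \emph{martingale difference} if it is $\F_1$-measurable and $\EE[D\mid\F_0]=0$. In this case $(\Sigma_kD(\cdot,z))_k$ is a martingale for each $z$. So $\|\Sigma_nD\|^2=n\|D\|^2$, and $\|\Sigma_n^*D\|\le2\sqrt n\,\|D\|$ by Doob's inequality.

The theorem follows from three lemmas. The first one transfers estimates in $L^2(\mu)$ to the single starting level $0$.

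\begin{lem}\label{transfer}
There is $C>0$ such that, for all $F\in L^2(\mu)$ and $r\ge0$,
$$\EE\big[\Sigma^*_{2^r}F(\cdot,0)\big]\le C\sum_{l=0}^r\sqrt{b_{2^l}}\ \frac{\|\Sigma^*_{2^l}F\|}{2^{l/2}} .$$
\end{lem}

The second one is the martingale approximation of \cite{MW}, in the maximal form that comes from the work of Peligrad and Utev \cite{PU}. We include a proof because $\mu$ is infinite.

\begin{lem}\label{approx}
Under \eqref{MW} there is a martingale difference $D$ such that $\|\Sigma^*_n(F-D)\|=o(\sqrt n)$.
\end{lem}

\begin{lem}\label{mart}
Let $D$ be a bounded martingale difference which vanishes for $|z|>R$, for some $R$. Then the convergence stated in Theorem \ref{CLT} holds for $D$, with $\sigma_D=\|D\|$.
\end{lem}

Let us conclude from these lemmas. Let $D$ be given by Lemma \ref{approx}. Then $\|\Sigma_nF\|^2/n\to\|D\|^2$. Set
$$D_R:=\ind_{\{|z|\le R\}}\big(D\ind_{\{|D|\le R\}}-\EE[D\ind_{\{|D|\le R\}}\mid\F_0]\big).$$
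Then $D_R$ is as in Lemma \ref{mart}, and $\|D-D_R\|\to0$ as $R\to\infty$. Moreover
$$\limsup_n n^{-1/2}\|\Sigma_n^*(F-D_R)\|\le2\|D-D_R\|.$$
As $(b_n)$ is regularly varying with positive index, $\sum_{l\le r}\sqrt{b_{2^l}}\le C\sqrt{b_{2^r}}$. So Lemma \ref{transfer} gives
$$\limsup_{n\to\infty}\ b_n^{-1/2}\,\EE\big[\Sigma^*_n(F-D_R)(\cdot,0)\big]\le C\|D-D_R\| .$$
Theorem \ref{CLT} now follows from Lemma \ref{mart} and \cite[Theorem 3.2]{Bil}. \hfill$\square$

\subsection{Proof of Lemma \ref{transfer}.}
For $1\le j\le2^r$ and $0\le l\le r$, let $j_l$ be the smallest multiple of $2^l$ which is at least $j$. Then $j_0=j$ and $j_{l+1}\in\{j_l,j_l+2^l\}$. So every interval of integers $[j,j+k)$ with $k\le2^r$ is a disjoint union of initial segments of the intervals $[j_l,j_l+2^l)$, with at most one segment for each $l$. Since $\Sigma_kF(T^j\omega,0)=\sum_{i=j}^{j+k-1}F(T^i\omega,Z_i-Z_j)$, we get
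$$\Sigma^*_{2^r}F(T^j\omega,0)\le\sum_{l=0}^r\Sigma^*_{2^l}F(T^{j_l}\omega,Z_{j_l}-Z_j).$$
Fix $l$ and a multiple $q$ of $2^l$. The indices $j$ with $j_l=q$ form an interval $J$ of $2^l$ integers. Let $\N_J(z)$ be the number of $j\in J$ with $Z_j=z$. By the Cauchy--Schwarz inequality and stationarity,
\begin{align*}
\EE\sum_{j\in J}\Sigma^*_{2^l}F(T^q\cdot,Z_q-Z_j)&=\EE\sum_z\N_J(z)\,\Sigma^*_{2^l}F(T^q\cdot,Z_q-z)\\
&\le\Big(\EE\sum_z\N_{2^l}(z)^2\Big)^{1/2}\|\Sigma^*_{2^l}F\| .
\end{align*}
Moreover
$$\EE\sum_z\N_m(z)^2=\sum_{i,i'<m}\PP(Z_{|i-i'|}=0)\le2m\,\EE[\N_m(0)]\le Cmb_m .$$
There are $2^{r-l}$ values of $q$. Averaging over $j$ and using the invariance of $\PP$ gives the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{approx}.}
The operator $Pg:=\EE[g\circ\wT\mid\F_0]$ is a contraction on the $\F_0$-measurable functions of $L^2(\mu)$, and $P^kg=\EE[g\circ\wT^k\mid\F_0]$. Set $Q_j:=\sum_{k<2^j}P^k$ and $u_j:=\|Q_jF\|$. Then \eqref{MW} reads $\sum_j2^{-j/2}u_j<\infty$. Define
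$$g_j:=2^{-j-1}Q_j^2F,\qquad h_j:=g_j-Pg_j,\qquad D_j:=g_j\circ\wT-Pg_j .$$
We have
$$h_j=2^{-j-1}(1-P^{2^j})Q_jF=2^{-j}Q_jF-2^{-j-1}Q_{j+1}F.$$
Hence $\|g_j\|\le u_j/2$, $\|h_j\|\le2^{-j}u_j$, and $F=\sum_jh_j$. Each $D_j$ is a martingale difference, with
$$\|D_j\|^2=\|g_j\|^2-\|Pg_j\|^2\le2\|g_j\|\,\|h_j\|\le2^{-j}u_j^2 .$$
So $D:=\sum_jD_j$ is a martingale difference, and $F-D=\sum_jR_j$ with $R_j:=h_j-D_j=g_j-g_j\circ\wT$.

For $n\le2^j$,
$$\|\Sigma_n^*R_j\|\le n\|h_j\|+2\sqrt n\,\|D_j\|\le3\sqrt n\,2^{-j/2}u_j .$$
For $n>2^j$, write $k\le n$ as $k=i2^j+k'$ with $0\le k'<2^j$. Then $\Sigma_kR_j=g_j+(\Sigma_{k'}R_j-g_j)\circ\wT^{i2^j}$. Bounding the square of the maximum over $i$ by the sum of the squares, we get
$$\|\Sigma_n^*R_j\|\le\|g_j\|+(n2^{-j}+1)^{1/2}\big(3u_j+\|g_j\|\big)\le6\sqrt n\,2^{-j/2}u_j .$$
By dominated convergence, it remains to show that $\|\Sigma_n^*R_j\|=o(\sqrt n)$ for fixed $j$. Put $g:=g_j^2$ and $s_n:=\int\max_{0\le k\le n}g\circ\wT^k\,d\mu$, so that $\|\Sigma_n^*R_j\|^2\le4s_n$. Then
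$$s_n-s_{n-1}=\int\Big(g-\max_{1\le k\le n}g\circ\wT^k\Big)_+d\mu .$$
This tends to $0$, because $\sup_{k\ge1}g\circ\wT^k\ge g$ a.e.\ by Poincar\'e recurrence. Thus $s_n=o(n)$. \hfill$\square$

\subsection{Proof of Lemma \ref{mart}.}
Set $\ell_n(t):=\N_{[nt]}(0)/b_n$. By Hopf's ratio ergodic theorem \cite{Aar}, $\Sigma_ng(\cdot,0)/\N_n(0)\to\int g\,d\mu$ a.s., for every $g\in L^1(\mu)$. Hence
\begin{equation}\label{hopf}
b_n^{-1}\Sigma_{[nt]}g(\cdot,0)-\ell_n(t)\int g\,d\mu\ \longrightarrow\ 0
\end{equation}
in probability, locally uniformly in $t$. Take $g=\EE[D^2\mid\F_0]$. It follows that the predictable brackets of the martingales $b_n^{-1/2}\Sigma_{[nt]}D(\cdot,0)$ converge in law to a continuous process. So these martingales are tight \cite[Theorem VI.4.13]{JS}. It remains to identify the finite-dimensional limits.

Fix $0=t_0<\dots<t_p$ and reals $u_1,\dots,u_p$. For $[nt_{i-1}]\le k<[nt_i]$, set $y_k:=u_ib_n^{-1/2}D(T^k\cdot,Z_k)$. Then $\max_k|y_k|=O(b_n^{-1/2})$. By \eqref{hopf}, $\sum_ky_k^2-q_n\to0$ in probability, where
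$$q_n:=\|D\|^2\sum_iu_i^2\big(\ell_n(t_i)-\ell_n(t_{i-1})\big).$$
Fix $M>2$. As in McLeish \cite{McL}, consider the product
$$\Pi_n:=\prod_k\Big(1+iy_k\ind_{\{\sum_{k'<k}y_{k'}^2\le M\}}\Big).$$
It is the terminal value of a martingale which starts from $1$ and is bounded uniformly in $n$. On the event $\{\sum_ky_k^2\le M\}$,
$$\exp\Big(i\sum_ky_k\Big)=\Pi_n\exp\Big(-\frac12\sum_ky_k^2\Big)(1+o(1)).$$
Let $\Psi_n$ be a fixed bounded Lipschitz function of finitely many values $Z_{[ns]}/a_n$ and $\ell_n(s)$. Let $\psi:\RR_+\to[0,1]$ be Lipschitz, equal to $1$ on $[0,M-2]$ and to $0$ on $[M-1,\infty)$. With $G_n:=\Psi_n\psi(q_n)e^{-q_n/2}$, we obtain
$$\EE\big[\Psi_n\psi(q_n)e^{i\sum_ky_k}\big]=\EE[G_n\Pi_n]+o(1).$$
We claim that
\begin{equation}\label{decor}
\EE[G_n(\Pi_n-1)]\to0 .
\end{equation}
The limit of $\EE[G_n]$ is given by Theorem \ref{main}. Letting $M\to\infty$ in it, we find the joint transform of $\Delta$, $\L_\cdot(0)$ and $\|D\|W_{\L_\cdot(0)}$, with $W$ independent of $\Delta$. So \eqref{decor} will complete the proof.

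We use asymptotic invariance, in the spirit of Eagleson \cite{Eag}. Fix $j$. The difference $Z_{[ns]}\circ T^j-Z_{[ns]}$ is bounded in probability. Also $\ell_n(s)\circ T^j$ differs by at most $j/b_n$ from $\N_{[ns]}(Z_j)/b_n$, and \eqref{hopf} applies to the indicator of each level. Hence $G_n\circ T^j-G_n\to0$ in probability. For every $m\ge1$, the invariance of $\PP$ then gives
$$\EE[G_n(\Pi_n-1)]=\EE\Big[G_n\cdot\frac1m\sum_{j<m}(\Pi_n\circ T^j-1)\Big]+o(1).$$
Now $\Pi_n\circ T^j-1$ is the terminal value of a bounded $(\F_k)$-martingale. This martingale vanishes up to time $j$, and it moves between times $k$ and $k+1$ only if $|Z_k-Z_j|\le R$. Let $j<j'$. On the $\F_{j'}$-measurable event $\{|Z_{j'}-Z_j|>2R\}$, the martingales associated with $j$ and $j'$ never move at the same time. As the second one vanishes at time $j'$, their terminal values are orthogonal on this event. Therefore, uniformly in $n$,
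$$\EE\Big|\frac1m\sum_{j<m}(\Pi_n\circ T^j-1)\Big|^2\le\frac C{m^2}\sum_{j,j'<m}\PP\big(|Z_{|j-j'|}|\le2R\big).$$
Since $\Delta$ has a local time and is self-similar, $\PP(\Delta_1=0)=0$. So the right side tends to $0$ as $m\to\infty$. This proves \eqref{decor}. \hfill$\square$

\section{Proof of Proposition \ref{smooth}}\label{secsmooth}
Let $\varphi$ be the characteristic function of $\xi_0$. We use three standard consequences of the hypotheses:
\begin{itemize}
\item $|\varphi(u)|\le e^{-c|u|^\beta}$ for $|u|\le\pi/d$;
\item $\sup_x\PP(S_n=x)\le Cn^{-1/\alpha}$;
\item the sequence $n^{-1/\alpha}\max_{k\le n}|S_k|$ is tight.
\end{itemize}
Let $w$ and $w'$ be two independent strings of $q$ steps of the walk. Let $N^{ww'}(y)$ be the number of visits to $y$, at times $0,\dots,2q-1$, by the path which starts at $0$ and follows $w$ and then $w'$. Set
$$\nu(y):=N^{ww'}(y)-N^{w'w}(y).$$

\begin{lem}\label{block}
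There are $A,c_0>0$ with the following property. For each $0<|\theta|\le\pi/d$ there is an integer $1\le q\le A|\theta|^{-1/H}$ such that, with probability at least $c_0$,
\begin{equation}\label{good}
\nu(y)=0\ \text{ for }|y|>Aq^{1/\alpha}\qquad\text{and}\qquad\prod_y|\varphi(\theta\nu(y))|\le1-c_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $s$ and $s'$ be the sums of the steps of $w$ and $w'$. First take $q:=\lceil|\theta|^{-1/H}\rceil$ with $\theta$ small, and put $r:=q^{1/\alpha}$. Summing the positions along the two paths gives
$$\sum_yy\,\nu(y)=q(s-s').$$
The probability that $|s-s'|\ge r$ has a positive limit as $q\to\infty$. Also
$$\EE\sum_y\nu(y)^2\le Cq\sum_{k<2q}\PP(S_k=0)\le Cq^2/r.$$
So, for $A$ large enough, the following three properties hold together with probability bounded below:
$$|s-s'|\ge r,\qquad\nu\text{ is supported in }[-Ar,Ar],\qquad\sum_y\nu(y)^2\le Aq^2/r .$$
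The first two imply $\sum_y|\nu(y)|\ge q/A$. By the third, the sites where $|\nu(y)|>2A^2q/r$ contribute at most $q/(2A)$ to this sum. Let $E$ be the set of the other sites of $[-Ar,Ar]$. H\"older's inequality gives
$$\sum_{y\in E}|\nu(y)|^\beta\ge\Big(\frac q{2A}\Big)^\beta(3Ar)^{1-\beta}=c\,q^{H\beta}\ge c\,|\theta|^{-\beta}.$$
For $y\in E$ we have $|\theta\nu(y)|\le Cq^{-1/(\alpha\beta)}$, which is at most $\pi/d$ if $|\theta|$ is smaller than some $\theta_0>0$. The product in \eqref{good} is then at most $e^{-c}$.

For $\theta_0\le|\theta|\le\pi/d$, take $q=1$. Then $\nu=\ind_{\{s\}}-\ind_{\{s'\}}$. With positive probability, $s$ and $s'$ are distinct and bounded by a fixed constant, and then the product equals $|\varphi(\theta)|^2\le e^{-2c\theta_0^\beta}$. It remains to increase $A$ and decrease $c_0$ if necessary.
\end{proof}

We now prove the proposition. We may assume $\theta\ne0$. Let $q$ be given by Lemma \ref{block}, and set $r:=q^{1/\alpha}$ and $k:=[m/(2q)]$. Cut the first $2qk$ steps into $k$ blocks, each made of two strings of length $q$. Block number $j$ starts at the position $x_j:=S_{2q(j-1)}$ and defines a function $\nu_j$. We call it \emph{good} if $\nu_j$ satisfies \eqref{good}.

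Let $\G$ be the $\sigma$-field generated by $\xi$, by the $k$ \emph{unordered} pairs of strings, and by the steps after time $2qk$. The positions $x_j$ and $S_m$ are $\G$-measurable. Given $\G$, the orders within the pairs are independent and uniform. Reversing the order in block $j$ changes $Z_m$ by $\pm\eta_j$, where $\eta_j:=\sum_y\nu_j(y)\xi_{x_j+y}$. Hence $|\EE[e^{i\theta Z_m}\mid\G]|=\prod_j|\cos(\theta\eta_j/2)|$, and by Jensen's inequality
$$\EE\big[|\chi_m(\theta)|^2\big]\le\EE\prod_{j\le k}\cos^2(\theta\eta_j/2).$$
Now condition on the walk. If block $j$ is good, then
$$\EE[\cos^2(\theta\eta_j/2)\mid S]=\frac12\Big(1+{\rm Re}\prod_y\varphi(\theta\nu_j(y))\Big)\le1-\frac{c_0}2 .$$
Good blocks whose starting points are more than $2Ar$ apart use disjoint parts of the scenery, so their factors are conditionally independent.

Let $p\ge1$ and $l\ge2$ be integers with $pl\le k$. We inspect the blocks numbered $l,2l,\dots,pl$ in turn. An inspected block is a \emph{success} if it is good and starts at distance more than $2Ar$ from the starting points of all blocks inspected before. Between two inspected blocks the walk makes $2q(l-1)$ steps. So, given the walk up to the end of the previous inspected block, the distance condition fails with probability at most
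$$Cp\,(4Ar+1)\,(q(l-1))^{-1/\alpha}\le C_1\,p\,(l-1)^{-1/2}.$$
Take $l:=\lceil4C_1^2p^2\rceil+1$, so that this is at most $1/2$. Being good is independent of the earlier steps. So each inspected block is a success with conditional probability at least $c_0/2$. If $N$ is the number of successes,
$$\EE\big[|\chi_m(\theta)|^2\big]\le\EE\big[(1-c_0/2)^N\big]\le(1-c_0^2/4)^p .$$
For large $k$, the constraint $pl\le k$ allows $p\ge ck^{1/3}$. Since $k\ge m|\theta|^{1/H}/(2A)-1$, the proposition follows. Bounded values of $k$ are absorbed in the constant $C$. \hfill$\square$

\section{Proof of Theorem \ref{thmRWRS} and Corollary \ref{other}}\label{secRWRS}
We realize the model on the space of two-sided sequences $(\xi_y)_{y\in\ZZ}$ and $(X_k)_{k\in\ZZ}$. Let $(\tau_a\xi)_y:=\xi_{y+a}$, and set
$$T(\xi,X):=(\tau_{X_1}\xi,(X_{k+1})_k),\qquad\zeta:=\xi_0,\qquad\F_0:=\sigma(\xi,\ X_k,\ k\le0).$$
Assumption (A) holds with $a_n=n^H$, by \cite{KS}.

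\subsection{Estimates at several times.}
Let $\langle\theta\rangle$ be the distance from $\theta$ to $(2\pi/d)\ZZ$. Since $Z_m\in m\kappa+d\ZZ$, the function $|\chi_m|$ has period $2\pi/d$. Put $g(u):=\exp(-cu^{1/3})$. As $|\chi_m|\le1$, Proposition \ref{smooth} gives, for each $p\ge2$ and with constants depending on $p$,
\begin{equation}\label{Lp}
\|\chi_m(\theta)\|_{L^p(\PP)}\le Cg(m\langle\theta\rangle^{1/H}).
\end{equation}
Let $0=n_0\le n_1\le\dots\le n_k$ and $m_j:=n_j-n_{j-1}$. Given $\xi$ and $S_{n_1},\dots,S_{n_k}$, the increments $Z_{n_j}-Z_{n_{j-1}}$ are independent, with characteristic functions $\chi_{m_j}\circ T^{n_{j-1}}$. By H\"older's inequality, with constants depending on $k$,
\begin{equation}\label{multi}
\Big|\EE\exp\Big(i\sum_{j=1}^k\theta_j(Z_{n_j}-Z_{n_{j-1}})\Big)\Big|\le C\prod_{j=1}^kg(m_j\langle\theta_j\rangle^{1/H}).
\end{equation}
Passing to the limit, we get for $0=t_0\le t_1\le\dots\le t_k$,
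\begin{equation}\label{multiD}
\Big|\EE\exp\Big(i\sum_{j=1}^k\theta_j(\Delta_{t_j}-\Delta_{t_{j-1}})\Big)\Big|\le C\prod_{j=1}^kg\big((t_j-t_{j-1})|\theta_j|^{1/H}\big).
\end{equation}
In particular $\Delta_1$ has a bounded continuous density $p$. By Fourier inversion and dominated convergence,
$$\PP(Z_n=0)=\frac d{2\pi}\,\ind_{\{n\in d\ZZ\}}\int_{-\pi/d}^{\pi/d}\EE[e^{i\theta Z_n}]\,d\theta=d\,\ind_{\{n\in d\ZZ\}}\,n^{-H}(p(0)+o(1)),$$
which recovers the local limit theorem of \cite{CGPS1} at the origin. So \eqref{LLT} holds, and all the statements of Theorem \ref{main} hold as well.

\subsection{Proof of parts {\rm(i)} and {\rm(iii)}.}
We use the classical Fourier method \cite{Ber,GH80}. For $s\ge0$,
\begin{equation}\label{int}
\int_{-\pi}^\pi\langle\theta\rangle^sg(m\langle\theta\rangle^{1/H})\,d\theta\le C(1+m)^{-H(1+s)}.
\end{equation}
With \eqref{multi}, this gives
$$\PP(Z_{n_1}=z_1,\dots,Z_{n_k}=z_k)\le C\prod_j(1+m_j)^{-H}$$
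for all $z_1,\dots,z_k$. Summing over the times, we get, uniformly in $m$ and $z$,
\begin{equation}\label{time}
\EE\big[(\N_{m+l}(z)-\N_m(z))^k\big]\le C\,l^{k(1-H)}.
\end{equation}

Now let $k$ be even, let $0<\gamma<\gamma_*$, and let $z-z'\in d\ZZ$. Then $|e^{-iuz}-e^{-iuz'}|\le2(\langle u\rangle|z-z'|)^\gamma$. Expand the $k$-th power of $\N_m(z)-\N_m(z')$, order the times, and write each factor as a Fourier integral in a variable $u_j$. In the variables $\theta_j:=u_j+\dots+u_k$, with $\theta_{k+1}:=0$, inequality \eqref{multi} gives
$$\EE\big[(\N_m(z)-\N_m(z'))^k\big]\le C|z-z'|^{k\gamma}\sum_{m_1,\dots,m_k<m}\int_{[-\pi,\pi]^k}\prod_j\langle\theta_j-\theta_{j+1}\rangle^\gamma g(m_j\langle\theta_j\rangle^{1/H})\,d\theta .$$
The product $\prod_j\langle\theta_j-\theta_{j+1}\rangle^\gamma$ is bounded by a sum of terms $\prod_j\langle\theta_j\rangle^{\gamma s_j}$, with $s_j\in\{0,1,2\}$ and $\sum_js_j=k$. Since $H(1+2\gamma)<1$, \eqref{int} yields
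\begin{equation}\label{space}
\EE\big[(\N_m(z)-\N_m(z'))^k\big]\le C|z-z'|^{k\gamma}m^{k(1-H-H\gamma)} .
\end{equation}

For each residue $e$ modulo $d$, let $\ell_n^e$ be the bilinear interpolation of the values $n^{H-1}\N_m(z)$ at the points $(m/n,z/n^H)$, $z\in e+d\ZZ$. By \eqref{time} and \eqref{space}, on compact sets and for all even $k$,
$$\EE\big[|\ell_n^e(t,x)-\ell_n^e(t',x')|^k\big]\le C\big(|t-t'|^{1-H}+|x-x'|^\gamma\big)^k .$$
By Kolmogorov's criterion these fields are tight, and their limits have the regularity stated in (i). By Theorem \ref{main}(iv), their finite-dimensional distributions converge, jointly in $e$ and with $Z$, to those of the same field $\L$. So $\L$ has a version with this regularity, which is still an occupation density by Fubini's theorem. The $d$ fields converge locally uniformly to it, and hence so does $n^{H-1}\N_{[nt]}([n^Hx])$. The moments converge by \eqref{time}. \hfill$\square$

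\subsection{Proof of part {\rm(ii)}.}
The variable $\L_t(0)$ has the law of $t^{1-H}\L_1(0)$, and $\L_1(0)>0$. So for $\gamma>1-H$, $t^{-\gamma}\L_t(0)\to\infty$ in probability as $t\to0$. This gives the first claim.

For the second, let $I(\theta):=\int_0^1e^{i\theta\Delta_s}ds$ be the Fourier transform of $\L_1$. For $u>0$ we have $\EE[e^{iu\Xi_1}]=\exp(-\varpi u^\beta)$, with ${\rm Re}\,\varpi>0$. Hence $\EE[e^{iu\Delta_1}]=\EE[\exp(-\varpi u^\beta J)]$, where $J:=\int L_1^\beta\,dx$. By scaling and \eqref{multiD}, as $\theta\to+\infty$,
$$\theta^{1/H}\,\EE|I(\theta)|^2\ \longrightarrow\ 2\,{\rm Re}\int_0^\infty\EE\big[e^{-\varpi s^{H\beta}J}\big]ds=2\,\Gamma\Big(1+\frac1{H\beta}\Big)\,\EE\big[J^{-\frac1{H\beta}}\big]\,{\rm Re}\big(\varpi^{-\frac1{H\beta}}\big).$$
Fubini's theorem applies here. Indeed H\"older's inequality gives $J^{-1/\beta}\le(2\sup_{[0,1]}|B|)^{1-1/\beta}$, and $1-1/\beta<H$, so the expectation on the right is finite. The limit is positive, because $H\beta>1$ and $|\arg\varpi|<\pi/2$.

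Next expand $\EE|I(\theta)|^4$ and order the four times as $t_1\le\dots\le t_4$. The increments $\Delta_{t_2}-\Delta_{t_1}$ and $\Delta_{t_4}-\Delta_{t_3}$ always carry a frequency $\pm\theta$. So \eqref{multiD} gives $\EE|I(\theta)|^4\le C\theta^{-2/H}$. Therefore $E_R:=\int_R^{2R}|I(\theta)|^2d\theta$ satisfies, for large $R$,
$$\EE[E_R]\ge cR^{-2\gamma_*}\qquad\text{and}\qquad\EE[E_R^2]\le CR^{-4\gamma_*}.$$
By the Paley--Zygmund inequality, with positive probability $E_R\ge cR^{-2\gamma_*}/2$ for infinitely many integers $R$. On the other hand, $\L_1$ has compact support. If it is $\gamma$-H\"older, Plancherel's identity gives
$$E_R\le C\|\L_1(\cdot+1/R)-\L_1\|_2^2=O(R^{-2\gamma}).$$
So for $\gamma>\gamma_*$, the event $A_t:=\{\L_t\text{ is not }\gamma\text{-H\"older}\}$ has positive probability for $t=1$. By scaling this probability does not depend on $t$. Thus $\limsup_kA_{1/k}$ has positive probability.

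This last event depends only on the germ of $\Delta$ at time $0$. For any $\eps>0$, we have $\Delta_t=\int_{-\eps}^\eps L_{t\wedge\eps}(x)\,d\Xi_x$ for all small enough $t$. So the event belongs, up to null sets, to the germ $\sigma$-field of the L\'evy process $(B_s,\Xi_s,\Xi_{-s})_{s\ge0}$. By Blumenthal's law it has probability one. \hfill$\square$

\subsection{Proof of part {\rm(iv)}.}
We already know that \eqref{LLT} holds. We check the two remaining hypotheses of Theorem \ref{CLT}, and then that $\sigma_f>0$.

\smallskip\noindent\emph{Ergodicity.} This was proved in \cite{Pene} under the hypotheses of that paper; here is a general argument. As observed in Section \ref{secCLT}, $\wT$ is conservative. Let $h$ be the indicator of an invariant set, and let $h_0:=\EE[h\mid\F_0]$. Then $h_0\circ\wT^k=\EE[h\mid\F_k]\to h$ a.e. By Poincar\'e recurrence, $h_0$ is a.e.\ a limit point of the sequence $h_0\circ\wT^k$. So $h=h_0$. The same argument for $\wT^{-1}$ shows that $h$ is measurable with respect to $\sigma(\xi,\ X_k,\ k\ge1)$. Hence $h=h(\xi,z)$.

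Invariance now reads $h(\tau_a\xi,z+\xi_0)=h(\xi,z)$, for every $a$ in the support of $X_1$. Using two distinct such points $a$ and $a'$, we see that $h(\cdot,z)$ is invariant under the ergodic map $\tau_{a-a'}$. So $h$ depends only on $z$, and $h(z+\xi_0)=h(z)$. Since the support of $\xi_0$ generates $\ZZ$, $h$ is constant.

\smallskip\noindent\emph{Condition \eqref{MW}.} We may assume $\gamma_*<\gamma\le1/2$. The function $\hat f(\theta):=\sum_zf(z)e^{-iz\theta}$ satisfies $|\hat f(\theta)|\le C|\theta|^\gamma$. Set
$$\psi_k(\theta):=\EE[e^{i\theta Z_k}\mid\xi],\qquad G_m(\theta):=\sum_{k<m}\psi_k(\theta).$$
By Plancherel's identity,
$$\big\|\EE[\Sigma_mF\mid\F_0]\big\|^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat f(\theta)|^2\,\EE|G_m(\theta)|^2\,d\theta .$$
For $|\theta|\le\pi/d$, \eqref{Lp} gives $\|G_m(\theta)\|_{L^2(\PP)}\le C\min(m,|\theta|^{-1/H})$.

Next let $\theta=2\pi j/d+\vartheta$, with $j\notin d\ZZ$ and $|\vartheta|\le\pi/d$. Then $\psi_k(\theta)=e^{2i\pi jk\kappa/d}\psi_k(\vartheta)$, and $e^{2i\pi j\kappa/d}\ne1$. We have
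$$\psi_{k+1}(\vartheta)-\psi_k(\vartheta)=\EE\big[\chi_k(\vartheta)(e^{i\vartheta\xi_{S_k}}-1)\mid\xi\big].$$
For $1<s<\beta$, the variable $|\xi_0|^s$ is integrable, so $\|e^{i\vartheta\xi_{S_k}}-1\|_{L^{2s}(\PP)}\le C|\vartheta|^{1/2}$. By H\"older's inequality and \eqref{Lp},
$$\|\psi_{k+1}(\vartheta)-\psi_k(\vartheta)\|_{L^2(\PP)}\le C|\vartheta|^{1/2}g(k|\vartheta|^{1/H}).$$
Summation by parts then gives
$$\|G_m(\theta)\|_{L^2(\PP)}\le C+C|\vartheta|^{1/2}\min(m,|\vartheta|^{-1/H}).$$
Altogether,
$$\big\|\EE[\Sigma_mF\mid\F_0]\big\|^2\le C+C\int_0^\pi\theta^{2\gamma}\min(m,\theta^{-1/H})^2\,d\theta\le Cm^{2-H(1+2\gamma)} .$$
The exponent is smaller than $1$, because $\gamma>\gamma_*$. So \eqref{MW} holds.

\smallskip\noindent\emph{Positivity of the variance.} Let $\langle\theta\rangle\ne0$. Then $G_m(\theta)$ converges in $L^2(\PP)$ to a function $G$ of $\xi$, and $G-1=\EE[e^{i\theta\xi_0}G\circ T\mid\F_0]$. Set $\delta_\theta:=e^{i\theta\xi_0}G\circ T-(G-1)$. Then
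$$\sum_{k<m}e^{i\theta Z_k}=\sum_{k<m}e^{i\theta Z_k}\,\delta_\theta\circ T^k+G-e^{i\theta Z_m}G\circ T^m ,$$
and the terms of the sum on the right are orthogonal. Hence $m^{-1}\EE|\sum_{k<m}e^{i\theta Z_k}|^2\to\EE|\delta_\theta|^2$. By Plancherel's identity and Fatou's lemma,
$$\sigma_f^2\ge\frac1{2\pi}\int_{-\pi}^\pi|\hat f(\theta)|^2\,\EE|\delta_\theta|^2\,d\theta .$$
Suppose that $\delta_\theta=0$. Then $G(\tau_a\xi)$ does not depend on the point $a$ of the support of $X_1$, so $G$ is constant. The identity $e^{i\theta\xi_0}G=G-1$ then forces $e^{i\theta\xi_0}$ to be constant, which contradicts $\langle\theta\rangle\ne0$. Thus $\sigma_f>0$. \hfill$\square$

\subsection{Proof of Corollary \ref{other}.}
In each case the finite-dimensional distributions of $Z_{[nt]}/a_n$ converge to those of a strictly $\beta$-stable L\'evy process. This is proved in \cite{Bor79} for case (a), and in \cite[Theorem 1]{CGP} for cases (b) and (c). So (A) holds with $H=1/\beta$, and $\Delta_1$ has a bounded continuous density $p$. By \cite[Theorem 2]{CGPS1} in case (a), and \cite[Theorem 2]{CGP} in the other cases,
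$$\PP(Z_n=0)=d\,\ind_{\{n\in d\ZZ\}}\,\frac{p(0)}{a_n}+o\Big(\frac1{a_n}\Big).$$
Karamata's theorem gives \eqref{LLT}, and Corollary \ref{corLLT} applies. \hfill$\square$

\end{document}
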